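# A short elementary proof of Di Nasso's embeddability theorem for difference sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nasso proved by nonstandard analysis that if $A,B\subseteq\mathbb Z$ have upper Banach densities $\alpha,\beta>0$, then some set of Schnirelmann density at least $\alpha\beta$ is densely embeddable in both. We prove his theorem in full using one double count, one extremal choice and a diagonal subsequence.

## 1. The theorem

Write $\mathbb N=\{1,2,\dots\}$. All intervals are finite intervals of integers. The Schnirelmann density of $E\subseteq\mathbb N$ and the upper Banach density of $X\subseteq\mathbb Z$ are
$$
\sigma(E)=\inf_{n\ge1}\frac{|E\cap[1,n]|}{n},\qquad
\operatorname{BD}(X)=\lim_{n\to\infty}\max_{|I|=n}\frac{|X\cap I|}{n}
=\inf_{n\ge1}\max_{|I|=n}\frac{|X\cap I|}{n},
$$
where $I$ ranges over intervals. The function $\operatorname{BD}$ is monotone, translation invariant and finitely subadditive.

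For finite $F\subseteq\mathbb Z$, put
$$
X_F=\{t\in\mathbb Z: t+F\subseteq X\}=\bigcap_{e\in F}(X-e).
$$
Call $F$ **frequent in $X$** if $\operatorname{BD}(X_F)>0$. The empty set is frequent, and *subsets and translates of a frequent set are frequent*. A set $E$ is **densely embeddable** in $X$, written $E\lhd_d X$, if every finite subset of $E$ is frequent in $X$. Finally, let
$$
\Delta(X)=X-X,\qquad
\Delta_\eta(X)=\{d\in\mathbb Z:\operatorname{BD}(X\cap(X-d))>\eta\}.
$$

**Theorem** (Di Nasso [3, Theorem III]). *Let $\operatorname{BD}(A)=\alpha>0$ and $\operatorname{BD}(B)=\beta>0$. There is a set $E\subseteq\mathbb N$ with the following properties.*

1. *$\sigma(E)\ge\alpha\beta$.*

2. *For every finite $F\subseteq E$ there is $\varepsilon>0$ such that, for arbitrarily long intervals $J$ and suitable $t_J\in\mathbb Z$,*
$$
\Bigl|J\cap\bigcap_{e\in F}\bigl(((A-t_J)\cap B)-e\bigr)\Bigr|\ge\varepsilon|J|.
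$$

3. *$E\lhd_d A$ and $E\lhd_d B$. Consequently:*
   - *(a) $\Delta(E)\subseteq\Delta_0(A)\cap\Delta_0(B)$;*
   - *(b) $\Delta_\eta(E)\subseteq\Delta_\eta(A)\cap\Delta_\eta(B)$ for all $\eta\ge0$;*
   - *(c) $\Delta(E)\lhd_d A-B$.*

## 2. Previous work and what is new

### Previous work

The theorem sharpens results of Stewart and Tijdeman [14] and Ruzsa [13] on intersections of difference sets. In [3] it is used to deduce Jin's theorem that $A-B$ is piecewise syndetic, with a bound on the number of shifts.

The only published proof of the full statement that I know is Di Nasso's. It aligns hyperfinite pieces of $A$ and $B$ at two different infinite scales. A stopping-time decomposition then shows that a positive proportion of positions begin a block whose initial segments are all dense. A pigeonhole argument and an ultrafilter limit produce $E$, and transfer gives (2). See [3, Lemmas 4.4 and 5.1, Theorem 5.2].

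Short proofs are known for weaker or related statements.

- Beiglböck [1] finds a set $C$ with $\operatorname{BD}(C)\ge\alpha\beta$ whose finite subsets have translates in both $A$ and $B$. He uses a measure on the space of ultrafilters and Fatou's lemma. To reach (1) and (3) from this, one still needs the one-set theorem [3, Theorem II], which rests on the stopping-time argument above.
- Di Nasso [4] gives an elementary proof of the quantitative form of Jin's theorem, without constructing $E$. Di Nasso and Lupini [7] obtain Banach density results in amenable groups.
- Jin's theorem on Schnirelmann density treats one set and gives translates of the finite subsets of $E$, without asserting that they are frequent. See [5, Theorem 3] and [6, Theorem 4].
- Peres's lemma [11], with a simplified proof by Ralston [12], produces points all of whose ergodic averages are at least the mean. Applied on the support of the product of two Furstenberg systems, it offers another route to (1) and (3), through invariant measures. Falniowski, Kulczycki, Kwietniak and Li [8] prove a combinatorial version for subshifts by cutting a long block into pieces.

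### What is new

The contribution is the proof in Section 3. It uses only the definitions and elementary facts stated in Section 1. It needs no nonstandard analysis, ultrafilters, measures or stopping times. There are three simplifications.

- **Frequency is secured first.** One counting lemma, applied twice, gives a subset of $[1,N]$ of size at least $\alpha\beta N$ that is frequent in both $A$ and $B$. There is no error term, and $A$ and $B$ need not be aligned.
- **One extremal set replaces the stopping-time estimate.** Frequency passes to subsets, so it suffices to find one block with dense initial segments, rather than a positive proportion of such blocks. For suitable $N$, any largest subset of $[1,N]$ frequent in both sets will do, by a one-line inequality.
- **Part (2) follows from dense embeddability.** The same counting lemma gives it for every $E$ satisfying (3), with intervals of *every* length and with $\varepsilon=\operatorname{BD}(A_F)\operatorname{BD}(B_F)$.

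The underlying ideas have precedents. Families of finite sets closed under subsets and translations are Ruzsa's homogeneous systems [13]. The averaging in the lemma is standard (see [3, Lemma 5.1] and [9, Lemma 9.1]), and we combine it with Bergelson's device of discarding null intersections [2]. The conclusion of Step 2 is an instance of the subshift result in [8]. Our proof of it takes record values of a perturbed subadditive sequence, as in Karlsson [10] and in the spirit of Riesz's rising sun lemma.

## 3. The proof

**Lemma.** *Let $X\subseteq\mathbb Z$. Every finite $S\subseteq\mathbb Z$ has a subset of size at least $\operatorname{BD}(X)\,|S|$ that is frequent in $X$.*

*Proof.* Let $r$ be the largest size of a subset of $S$ that is frequent in $X$. Let $T$ be the union of the sets $X_F$ over all $F\subseteq S$ with $|F|>r$. This is a finite union of sets of Banach density zero, so $\operatorname{BD}(T)=0$. If $t\notin T$, then $|X\cap(S+t)|\le r$. Hence, for every interval $I$,
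$$
|S|\,|X\cap I|-\sum_{s\in S}|s|
\;\le\;\sum_{s\in S}|X\cap(I+s)|
\;=\;\sum_{t\in I}|X\cap(S+t)|
\;\le\; r|I|+|S|\,|T\cap I|.
$$
Divide by $|I|$, and let $|I|\to\infty$ along intervals with $|X\cap I|/|I|\to\operatorname{BD}(X)$. This gives $\operatorname{BD}(X)|S|\le r$. ∎

*Proof of the Theorem.* Put $\gamma=\alpha\beta$. Call a finite set **good** if it is frequent in both $A$ and $B$. Subsets and translates of good sets are good. Let $f(N)$ be the largest size of a good subset of $[1,N]$, with $f(0)=0$.

**Step 1: large good sets.** By the Lemma, $[1,N]$ has a subset $S$ of size at least $\alpha N$ that is frequent in $A$. By the Lemma again, $S$ has a subset of size at least $\beta|S|$ that is frequent in $B$. This last set is good, so
$$
f(N)\ge\gamma N.
$$

**Step 2: the set $E$.** By Step 1,
$$
h(N)=f(N)-\gamma N+\sqrt N
$$
tends to infinity. So there are infinitely many $N\ge1$ such that $h(N)\ge h(M)$ for all $0\le M\le N$. For each such $N$, take a good set $E_N\subseteq[1,N]$ of size $f(N)$.

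For $1\le n\le N$, the set $E_N\cap[n+1,N]$ is a translate of a good subset of $[1,N-n]$. Together with $h(N)\ge h(N-n)$, this gives
$$
|E_N\cap[1,n]|\;\ge\; f(N)-f(N-n)\;\ge\;\gamma n-\bigl(\sqrt N-\sqrt{N-n}\bigr).
$$
For fixed $n$, the right side tends to $\gamma n$ as $N\to\infty$.

Pass to a diagonal subsequence along which the indicator functions of the $E_N$ converge pointwise to that of a set $E\subseteq\mathbb N$. For each $n$, we have $E\cap[1,n]=E_N\cap[1,n]$ for all large $N$ in the subsequence. Thus $E\cap[1,n]$ is good and has at least $\gamma n$ elements. Therefore
$$
\sigma(E)\ge\alpha\beta,\qquad E\lhd_d A,\qquad E\lhd_d B.
$$

**Step 3: part (2).** Let $F\subseteq E$ be finite, and put $\varepsilon=\operatorname{BD}(A_F)\operatorname{BD}(B_F)>0$. Choose an interval $J$, of any prescribed length, with $|B_F\cap J|\ge\operatorname{BD}(B_F)|J|$. The Lemma, with $X=A_F$ and $S=B_F\cap J$, gives a set $G\subseteq B_F\cap J$ with $|G|\ge\varepsilon|J|$ and an integer $t_J$ with $t_J+G\subseteq A_F$. Then
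$$
G\subseteq J\cap(A_F-t_J)\cap B_F
=J\cap\bigcap_{e\in F}\bigl(((A-t_J)\cap B)-e\bigr),
$$
which proves (2).

**Step 4: the consequences in (3).** These follow directly from the definitions, as in [3].

(a) If $d\in\Delta(E)$, then $\{0,d\}$ is a translate of a subset of $E$, so it is good. Since $X_{\{0,d\}}=X\cap(X-d)$, we get $d\in\Delta_0(A)\cap\Delta_0(B)$.

(b) Given $d\in\mathbb Z$ and an interval $I$, put $G=E\cap(E-d)\cap I$. The finite set $G\cup(G+d)\subseteq E$ has a translate in $A$, so $G$ has a translate in $A\cap(A-d)$. As $I$ is arbitrary, $\operatorname{BD}(A\cap(A-d))\ge\operatorname{BD}(E\cap(E-d))$. The same holds for $B$.

(c) A finite set $H\subseteq\Delta(E)$ lies in $F-F$ for some finite $F\subseteq E$. Fix $b\in B_F$. For every $a\in A_F$,
$$
(a-b)+H\subseteq(a+F)-(b+F)\subseteq A-B.
$$
So $(A-B)_H$ contains $A_F-b$, which has positive upper Banach density. ∎

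## 4. The same proof gives the optimal density

The constant $\alpha\beta$ cannot be improved in general. If $A=p\mathbb Z$ and $B=q\mathbb Z$ with $p,q$ coprime positive integers, then $E$ must lie in one residue class modulo $pq$. The proof also yields the best possible density for each particular choice of sets, and for any finite number of them.

**Proposition.** *Let $A_1,\dots,A_k\subseteq\mathbb Z$. Let $f(N)$ be the largest size of a subset of $[1,N]$ that is frequent in every $A_i$, and put $\gamma=\inf_{N\ge1}f(N)/N$. Then:*

1. *$\gamma\ge\prod_i\operatorname{BD}(A_i)$;*
2. *every set $Y$ densely embeddable in all the $A_i$ has $\operatorname{BD}(Y)\le\gamma$;*
3. *some $E\subseteq\mathbb N$ densely embeddable in all the $A_i$ has $\sigma(E)=\operatorname{BD}(E)=\gamma$. In particular, $E$ has asymptotic density $\gamma$.*

*Proof.* For (1), apply the Lemma $k$ times, as in Step 1.

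For (2), every interval $I$ of length $N$ satisfies $|Y\cap I|\le f(N)$. Hence $\operatorname{BD}(Y)\le f(N)/N$ for every $N$.

For (3), let "good" mean frequent in every $A_i$. Step 2 used only the inequality $f(N)\ge\gamma N$ and the closure of good sets under subsets and translations. It therefore gives a set $E$, densely embeddable in every $A_i$, with $\sigma(E)\ge\gamma$. By (2),
$$
\gamma\le\sigma(E)\le\liminf_{n\to\infty}\frac{|E\cap[1,n]|}{n}
\le\limsup_{n\to\infty}\frac{|E\cap[1,n]|}{n}\le\operatorname{BD}(E)\le\gamma,
$$
so equality holds throughout. ∎
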